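\documentclass[leqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathrm{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Om}{\overline{\Omega}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the hypergroup property\\ for the deltoid model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Bakry and Zribi on the hypergroup property of the deltoid ($A_2$) polynomials, in its whole range $\lambda\ge 5/2$. The proof combines a weighted Haar measure on $SU(3)$ with a count of degrees. It yields an explicit product formula, and covers the related $G_2$ families.
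\end{abstract}

\section{Introduction}

An orthogonal basis has the hypergroup property when the product of two values of a suitably normalized basis function is an average of that function, against a probability measure which is the same for the whole basis. The Markov operators which are diagonal in the basis can then all be listed \cite{BH}. The standard example is Gasper's theorem on Jacobi polynomials \cite{Gasper}, for which Carlen, Geronimo and Loss \cite{CGL} found a short proof based on correlation operators. In several variables, the property is known for some Heckman--Opdam polynomials of type $BC$ \cite{RR}.

The polynomials of type $A_2$, studied by Koornwinder \cite{Koo}, are orthogonal on the region bounded by a deltoid and depend on a parameter $\lambda$. Bakry and Zribi \cite{BZ} proved their hypergroup property for $\lambda\ge5/2$, and we know of no other proof in this range. They construct a diffusion on a domain of $\C^3$ which projects onto the deltoid and is invariant under a torus. This requires the factorization of a $6\times6$ determinant, a study of the boundary of the domain, several further polynomial identities, and integrability estimates near singular points. Their representation of Markov operators also uses a heat kernel bound.

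The proof given here needs none of these steps. It rests on the function
\[
w(g)=|g_{12}|^2-|g_{21}|^2,\qquad g\in SU(3).
\]
This function does not change when $g$ is multiplied by a diagonal matrix of $SU(3)$, and its modulus is the product of a function of the eigenvalues of $g$ and a function of its eigenvectors. Weighting Haar measure by a power of $|w|$ therefore produces a torus invariant law under which the normalized trace has the deltoid distribution. The resulting correlation operators are diagonalized by looking at highest degree terms. No auxiliary diffusion is involved, and the multiplicity of the eigenvalues, which is an obstacle in \cite{BZ}, plays no role.

Several ideas are borrowed. The use of a torus invariant auxiliary measure comes from \cite{BZ}, where $SU(3)$ with its Haar measure serves for the single value $\lambda=4$. Diagonalizing a correlation operator through its symmetry and its action on degrees is the method of \cite{CGL0,CGL}. The factorization of $w$ is a variant of Jarlskog's commutator identity \cite{Jar}. The law that we obtain for the eigenvectors is due to Dunkl \cite{Dun}, who used it, in the same range of parameters, to represent the intertwining operator of $S_3$; see also \cite{DZ}. Our contribution is the link that $w$ makes between this law and the torus invariance, and the proof that follows from it. We make no claim for $\lambda<5/2$.

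Section~\ref{s:hyper} contains the definitions and two general lemmas, and Section~\ref{s:deltoid} describes the deltoid model. The measure on $SU(3)$ is built in Section~\ref{s:model}. In Section~\ref{s:main} we prove the hypergroup property and the representation theorem (Proposition~6.1 and Theorem~6.3 of \cite{BZ}), and point out a proviso which the statement of the latter needs for rational $\lambda$. Section~\ref{s:G2} treats the $G_2$ families.

\section{Hypergroup property and Markov sequences}\label{s:hyper}

Let $\mu$ be a probability measure on $\C$ whose support $X$ is compact with nonempty interior, and write $\langle f,h\rangle=\int f\bar h\,d\mu$. Let $\cP_d$ be the space of polynomials in $Z,\bar Z$ of total degree at most $d$, with $\cP_{-1}=\{0\}$. For $n,m\ge0$, let $R_{n,m}$ be the unique polynomial such that
\[
R_{n,m}\in Z^n\bar Z^m+\cP_{n+m-1},\qquad R_{n,m}\perp\cP_{n+m-1}.
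\]
The $R_{n,m}$ form a linear basis of the space of polynomials.

A \emph{Markov operator} is a bounded operator on $L^2(\mu)$ which preserves positivity and fixes the constants. A family $(\theta_{n,m})$ of complex numbers is a \emph{Markov sequence} if $R_{n,m}\mapsto\theta_{n,m}R_{n,m}$ extends to a Markov operator. The \emph{hypergroup property} holds at $z_0\in X$ if no $R_{n,m}$ vanishes at $z_0$ and $\big(R_{n,m}(z)/R_{n,m}(z_0)\big)$ is a Markov sequence for every $z\in X$.

Call a linear operator $A$ on polynomials \emph{triangular} if there are numbers $\theta_{n,m}$ such that
\[
A(Z^n\bar Z^m)\in\theta_{n,m}Z^n\bar Z^m+\cP_{n+m-1}\qquad\text{for all }n,m .
\]

\begin{lemma}\label{l:tri}
If $A$ and $A'$ are triangular and $\langle Af,h\rangle=\langle f,A'h\rangle$ for all polynomials $f,h$, then $AR_{n,m}=\theta_{n,m}R_{n,m}$.
\end{lemma}

\begin{proof}
The polynomial $h=AR_{n,m}-\theta_{n,m}R_{n,m}$ lies in $\cP_{n+m-1}$, and so does $A'h$. Hence $\langle h,h\rangle=\langle R_{n,m},A'h\rangle-\theta_{n,m}\langle R_{n,m},h\rangle=0$.
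\end{proof}

\begin{lemma}\label{l:riesz}
Let $K$ be a Markov operator mapping polynomials to polynomials, and let $z_0\in X$. There is a unique probability measure $\nu$ on $X$ such that $Kf(z_0)=\int f\,d\nu$ for every polynomial $f$.
\end{lemma}

\begin{proof}
If a polynomial $f$ is nonnegative on $X$, then $Kf\ge0$ almost everywhere, hence everywhere on $X$ by continuity. So $f\mapsto Kf(z_0)$ is a positive functional taking the value $1$ at $f=1$. The Stone--Weierstrass and Riesz theorems give $\nu$.
\end{proof}

\section{The deltoid model}\label{s:deltoid}

Let $T$ be the group of diagonal matrices $x=\diag(x_1,x_2,x_3)$ in $SU(3)$, and put
\[
\pi(g)=\tfrac13\tr g,\qquad \Delta(x)=(x_1-x_2)(x_1-x_3)(x_2-x_3).
\]
The closed deltoid domain is $\Om=\pi(T)=\pi(SU(3))$, and $1=\pi(\mathrm{Id})$ is one of its cusps. If $Z=\pi(x)$, the elementary symmetric functions of $x_1,x_2,x_3$ are
\begin{equation}\label{e:elem}
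e_1=3Z,\qquad e_2=3\bar Z,\qquad e_3=1 .
\end{equation}
Thus $Z$ determines $x$ up to a permutation of its entries. A triangle inscribed in the unit circle has area one quarter of the product of its sides, so that
\begin{equation}\label{e:area}
\big|\im\big((x_1-x_3)\overline{(x_2-x_3)}\big)\big|=\tfrac12|\Delta(x)| .
\end{equation}

For $\lambda>0$, the deltoid model consists of the probability measure $\mu$ on $\Om$ with density proportional to $D^{(2\lambda-5)/6}$, where
\[
D(Z)=1-6|Z|^2-3|Z|^4+4(Z^3+\bar Z^3),
\]
and of the operator
\[
\LL=(\bar Z-Z^2)\partial_Z^2+(Z-\bar Z^2)\partial_{\bar Z}^2+(1-Z\bar Z)\partial_Z\partial_{\bar Z}-\lambda(Z\partial_Z+\bar Z\partial_{\bar Z}),
\]
which is symmetric on polynomials in $L^2(\mu)$ \cite{Koo,BOZ}. The discriminant formula for a cubic gives $|\Delta(x)|^2=27D(\pi(x))$. In the coordinates $\arg x_1,\arg x_2$ on $T$, the Jacobian of $\pi$ is proportional to \eqref{e:area}. Therefore $\mu$ is the image under $\pi$ of the probability measure
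\[
d\sigma_\kappa=C_\kappa|\Delta(x)|^{2\kappa}dx,\qquad \kappa=\frac{\lambda-1}{3},
\]
where $dx$ is Haar measure on $T$. The condition $\lambda\ge5/2$ reads $\kappa\ge1/2$.

The operator $\LL$ is visibly triangular, and Lemma~\ref{l:tri} gives
\[
\LL R_{n,m}=-\lambda_{n,m}R_{n,m},\qquad \lambda_{n,m}=(n+m)^2-nm+(\lambda-1)(n+m).
\]
Let $j=e^{2i\pi/3}$. Since $\mu$ is invariant under $Z\mapsto\bar Z$ and $Z\mapsto jZ$, the uniqueness of $R_{n,m}$ implies
\begin{equation}\label{e:sym}
\overline{R_{n,m}(Z)}=R_{m,n}(Z)=R_{n,m}(\bar Z),\qquad R_{n,m}(jZ)=j^{n-m}R_{n,m}(Z).
\end{equation}

For $n\ge m$, let $P_{n,m}$ and $Q_{n,m}$ be the real and imaginary parts of $R_{n,m}$, each normalized in $L^2(\mu)$, with the convention $Q_{n,n}=0$. This is the basis used in \cite{BZ}. Under $Z\mapsto\bar Z$, the polynomial $P_{n,m}$ is even and $Q_{n,m}$ is odd. So they are orthogonal, and $Q_{n,m}(1)=0$. Let $E_{n,m}$ be their span.

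The pair $(n+m,\lambda_{n,m})$ determines $\{n,m\}$. Hence the spaces $E_{n,m}$, $n\ge m$, are mutually orthogonal, and their sum is dense in $L^2(\mu)$. We still write $\LL$ for the self-adjoint closure of $\LL$. As $\lambda_{n,m}\to\infty$, each of its eigenspaces is a finite sum of spaces $E_{n,m}$. When $\lambda$ is irrational, each is a single $E_{n,m}$.

\section{A matrix model for the deltoid}\label{s:model}

For $g\in SU(3)$ and $v\in U(3)$, set
\[
w(g)=|g_{12}|^2-|g_{21}|^2,\qquad J(v)=\im(v_{11}v_{22}\bar v_{12}\bar v_{21}).
\]
The function $J$ is the Jarlskog invariant. We write $dg$ and $dv$ for the Haar probability measures on these two groups.

\begin{lemma}\label{l:w}
Let $x,y\in T$, $g\in SU(3)$ and $v\in U(3)$. Then
\begin{enumerate}
\item $w(yg)=w(g)$;
\item $|w(vxv^*)|=2\,|J(v)|\,|\Delta(x)|$;
\item under $dg$, the law of $w$ has a bounded density.
\end{enumerate}
\end{lemma}

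\begin{proof}
The first item holds because $yg$ and $g$ have entries of equal modulus.

For the second, put $u_k=v_{1k}\bar v_{2k}$, $\xi=x_1-x_3$ and $\eta=x_2-x_3$. The rows of $v$ are orthogonal, so $u_1+u_2+u_3=0$. The entries $(1,2)$ and $(2,1)$ of $vxv^*$ are thus $\xi u_1+\eta u_2$ and $\xi\bar u_1+\eta\bar u_2$, and
\[
w(vxv^*)=2\re\big(\xi\bar\eta\,(u_1\bar u_2-\bar u_1u_2)\big)=-4\,J(v)\im(\xi\bar\eta).
\]
Now apply \eqref{e:area}.

For the third, note that right multiplication by $\diag(1,SU(2))$ preserves $dg$ and fixes the first column. Given that column, $(g_{12},g_{13})$ is therefore uniform on a sphere of $\C^2$, and $|g_{12}|^2$ is uniform on $[0,1-|g_{11}|^2]$. So $w$ has a conditional density bounded by $(1-|g_{11}|^2)^{-1}$. Since $|g_{11}|^2$ has density $2(1-t)$ on $[0,1]$, the density of $w$ is at most $2$.
\end{proof}

\begin{proposition}\label{p:model}
For every $\kappa\ge1/2$ there is a probability measure $\rho$ on $U(3)$, invariant under permutations of the columns, with the following property. If $(v,x)$ has law $\rho\otimes\sigma_\kappa$ and $g=vxv^*$, then $yg$ has the same law as $g$ for every $y\in T$. When $\kappa>1/2$, one may take
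\[
d\rho=C'_\kappa\,|J(v)|^{2\kappa-2}\,dv .
\]
\end{proposition}

\begin{proof}
Let $\kappa>1/2$. Weyl's integration formula \cite[Ch.~IV, \S1]{BtD} states that, for measurable $F\ge0$,
\[
\int_{SU(3)} F(g)\,dg=\frac16\int_T\int_{U(3)}F(vxv^*)\,|\Delta(x)|^2\,dv\,dx .
\]
With the second item of Lemma~\ref{l:w}, it gives
\[
\int F(g)\,|w(g)|^{2\kappa-2}dg=\frac{2^{2\kappa-2}}{6}\iint F(vxv^*)\,|J(v)|^{2\kappa-2}|\Delta(x)|^{2\kappa}\,dv\,dx .
\]
For $F=1$, the left side is finite and positive by the third item, because $2\kappa-2>-1$ and $|w|\le1$. Hence $\rho$ is well defined, and the law of $vxv^*$ is proportional to $|w|^{2\kappa-2}dg$. By the first item, this law is invariant under $g\mapsto yg$. If $\tau$ is a permutation matrix, then $(v\tau)x(v\tau)^*=v(\tau x\tau^*)v^*$ and $|\Delta(\tau x\tau^*)|=|\Delta(x)|$. The second item then shows that $|J(v\tau)|=|J(v)|$, so $\rho$ is invariant under permutations of the columns.

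For $\kappa=1/2$, take a weak limit point of these measures as $\kappa\downarrow1/2$, which exists because $U(3)$ is compact. Since $\sigma_\kappa\to\sigma_{1/2}$ weakly, both invariance properties pass to the limit.
\end{proof}

\begin{remark}
This model explains the polynomial $P_1$ which defines the domain and the measure of \cite[Section~5]{BZ}. If $z_1,z_2,z_3$ are the diagonal entries of $g\in SU(3)$, then $g_{12}g_{21}=z_1z_2-\bar z_3$ and $|g_{12}|^2+|g_{21}|^2=1-|z_1|^2-|z_2|^2+|z_3|^2$. Hence
\[
w(g)^2=\big(1-|z_1|^2-|z_2|^2+|z_3|^2\big)^2-4|z_1z_2-\bar z_3|^2,
\]
and the right side expands to $P_1(z_1,z_2,z_3)$. We do not use this.
\end{remark}

\section{Hypergroup property for the deltoid model}\label{s:main}

From now on $\lambda\ge5/2$, and $\rho$ is given by Proposition~\ref{p:model}. For $x,y\in T$ and $f$ continuous on $\Om$, define
\begin{equation}\label{e:K}
K_yf(\pi(x))=\int f\big(\pi(yvxv^*)\big)\,d\rho(v).
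\end{equation}
We have $\pi(yvxv^*)=t_1x_1+t_2x_2+t_3x_3$, where $t_l=\frac13\sum_k y_k|v_{kl}|^2$. Permuting the columns of $v$ permutes the $t_l$, so the right side of \eqref{e:K} is symmetric in $x_1,x_2,x_3$. It therefore defines a continuous function $K_yf$ on $\Om$.

Let $g=vxv^*$ be the random matrix of Proposition~\ref{p:model}. Then $\pi(g)=\pi(x)$ has law $\mu$, and $y^{-1}g$ has the law of $g$. Consequently
\begin{equation}\label{e:adj}
\langle K_yf,h\rangle=\E\Big[f(\pi(yg))\,\overline{h(\pi(g))}\Big]=\E\Big[f(\pi(g))\,\overline{h(\pi(y^{-1}g))}\Big]=\langle f,K_{y^{-1}}h\rangle .
\end{equation}
Taking $h=1$ shows that $K_y$ preserves $\mu$. By Jensen's inequality, it extends to a Markov operator of norm one on $L^2(\mu)$.

\begin{lemma}\label{l:deg}
The operator $K_y$ is triangular.
\end{lemma}

\begin{proof}
On $T$ we have $\bar x_1=x_2x_3$, and likewise for the other indices. So the value of $K_y(Z^n\bar Z^m)$ at $\pi(x)$ is
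\[
\int(t_1x_1+t_2x_2+t_3x_3)^n\,(\bar t_1x_2x_3+\bar t_2x_1x_3+\bar t_3x_1x_2)^m\,d\rho(v).
\]
As a polynomial in three free variables, this is symmetric, homogeneous of degree $n+2m$, and of degree at most $n+m$ in $x_1$. Expand it in the products $e_1^\alpha e_2^\beta e_3^\gamma$. Their lexicographically leading monomials $x_1^{\alpha+\beta+\gamma}x_2^{\beta+\gamma}x_3^\gamma$ are distinct, so every product which occurs satisfies
\[
\alpha+2\beta+3\gamma=n+2m,\qquad \alpha+\beta+\gamma\le n+m .
\]
By \eqref{e:elem}, such a product equals $3^{\alpha+\beta}Z^\alpha\bar Z^\beta$ on $T$. Its degree $\alpha+\beta$ is at most $n+m$, and equality forces $\gamma=0$ and then $(\alpha,\beta)=(n,m)$.
\end{proof}

\begin{theorem}\label{t:hyper}
For $\lambda\ge5/2$, the hypergroup property holds at the cusp $1$. More precisely, $R_{n,m}(1)\ne0$, and for $y\in T$ and $z=\pi(y)$,
\begin{equation}\label{e:eigen}
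K_yR_{n,m}=\frac{R_{n,m}(z)}{R_{n,m}(1)}\,R_{n,m}.
\end{equation}
Equivalently, the polynomials $r_{n,m}=R_{n,m}/R_{n,m}(1)$ satisfy the product formula
\[
r_{n,m}(\pi(x))\,r_{n,m}(\pi(y))=\int r_{n,m}\Big(\frac13\sum_{k,l}y_k|v_{kl}|^2x_l\Big)\,d\rho(v).
\]
In the real basis, $P_{n,m}(1)\neq0$ and
\begin{equation}\label{e:real}
\begin{pmatrix}K_yP_{n,m}\\K_yQ_{n,m}\end{pmatrix}
=\frac1{P_{n,m}(1)}
\begin{pmatrix}P_{n,m}(z)&-Q_{n,m}(z)\\Q_{n,m}(z)&P_{n,m}(z)\end{pmatrix}
\begin{pmatrix}P_{n,m}\\Q_{n,m}\end{pmatrix}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{e:adj} and Lemmas~\ref{l:deg} and~\ref{l:tri}, $K_yR_{n,m}=\theta(y)R_{n,m}$ for some number $\theta(y)$. Taking $x=\mathrm{Id}$ in \eqref{e:K} gives $K_yf(1)=f(z)$. Hence $R_{n,m}(z)=\theta(y)R_{n,m}(1)$ for all $y\in T$. Since $R_{n,m}$ does not vanish identically on $\Om$, we get $R_{n,m}(1)\neq0$ and \eqref{e:eigen}.

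It remains to change basis. Write $r=r_{n,m}$, and note that $R_{n,m}(1)$ is real by \eqref{e:sym}. If $n=m$, then $r=P_{n,n}/P_{n,n}(1)$ and there is nothing to prove. Let $n>m$. By \eqref{e:sym} and \eqref{e:eigen}, $K_{y^{-1}}\bar r=r(z)\bar r$. So \eqref{e:adj}, with $f=r$ and $h=\bar r$, reads
\[
r(z)\int r^2d\mu=\overline{r(z)}\int r^2d\mu\qquad(z\in\Om).
\]
As $r$ is not real valued, $\int r^2d\mu=0$. The real and imaginary parts of $r$ thus have equal norms, which means that $r=(P_{n,m}+iQ_{n,m})/P_{n,m}(1)$. Now \eqref{e:real} is \eqref{e:eigen} split into real and imaginary parts.
\end{proof}

\begin{remark}
Formula \eqref{e:real} contains the matrix of \cite[Proposition~6.1]{BZ} and also gives its lower right entry. That entry is left open there when $n\equiv m \pmod 3$. For the other indices, the expression in \cite[Remark~6.2]{BZ} has an extra cotangent factor, as the case $y=\mathrm{Id}$ shows.
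\end{remark}

We can now describe the Markov operators attached to the model.

\begin{theorem}\label{t:rep}
Let $\lambda\ge5/2$, and let $K$ be a symmetric Markov operator on $L^2(\mu)$ which commutes with $\LL$. Then $K$ maps polynomials to polynomials, and there is a unique probability measure $\nu$ on $\Om$ such that, for all $n\ge m$,
\begin{equation}\label{e:rep}
\frac{KP_{n,m}(1)}{P_{n,m}(1)}=\int\frac{P_{n,m}(z)}{P_{n,m}(1)}\,\nu(dz),\qquad
\frac{KQ_{n,m}(1)}{P_{n,m}(1)}=\int\frac{Q_{n,m}(z)}{P_{n,m}(1)}\,\nu(dz).
\end{equation}
Whenever $K$ leaves $E_{n,m}$ invariant, which is automatic if $E_{n,m}$ is a whole eigenspace of $\LL$, one has
\begin{equation}\label{e:block}
\begin{pmatrix}KP_{n,m}\\KQ_{n,m}\end{pmatrix}
=\begin{pmatrix}a_{n,m}&b_{n,m}\\b_{n,m}&c_{n,m}\end{pmatrix}
\begin{pmatrix}P_{n,m}\\Q_{n,m}\end{pmatrix},
\end{equation}
with
\[
a_{n,m}=\int\frac{P_{n,m}(z)}{P_{n,m}(1)}\,\nu(dz),\qquad b_{n,m}=\int\frac{Q_{n,m}(z)}{P_{n,m}(1)}\,\nu(dz).
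\]
\end{theorem}

\begin{proof}
The operator $K$ preserves the eigenspaces of $\LL$. These consist of polynomials and span all polynomials, so Lemma~\ref{l:riesz} applies with $z_0=1$. Since $P_{n,m}(1)\ne0$ by Theorem~\ref{t:hyper}, this gives \eqref{e:rep}. If $E_{n,m}$ is invariant, the symmetry of $K$ gives the form \eqref{e:block}, with $b_{n,n}=c_{n,n}=0$ by convention. Evaluate \eqref{e:block} at $1$. As $Q_{n,m}(1)=0$, the left sides in \eqref{e:rep} are $a_{n,m}$ and $b_{n,m}$.
\end{proof}

\begin{remark}
In \cite{BZ} the spaces $E_{n,m}$ are taken to be the eigenspaces of $\LL$, and \eqref{e:block} is stated without the invariance proviso. This is correct for irrational $\lambda$, but the proviso cannot be dropped in general. For $\lambda=4$ one has $\lambda_{8,0}=\lambda_{5,4}=88$. For small $\varepsilon>0$, the kernel
\[
1+\varepsilon\big(P_{8,0}(z)P_{5,4}(z')+P_{5,4}(z)P_{8,0}(z')\big)
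\]
defines a symmetric Markov operator which commutes with $\LL$ and sends $P_{8,0}$ to $\varepsilon P_{5,4}$. Since \eqref{e:block} itself implies that $E_{n,m}$ is invariant, Theorem~\ref{t:rep} gives the conclusion of \cite[Theorem~6.3]{BZ} in every case in which that conclusion is true.
\end{remark}

\begin{corollary}
For $\lambda\ge5/2$, a family $(\theta_{n,m})$ is a Markov sequence if and only if $\theta_{n,m}=\int r_{n,m}\,d\nu$ for some probability measure $\nu$ on $\Om$.
\end{corollary}

\begin{proof}
Necessity is Lemma~\ref{l:riesz} at $z_0=1$. Conversely, lift $\nu$ to a probability measure $\tilde\nu$ on $T$. By \eqref{e:eigen}, the Markov operator $\int K_y\,\tilde\nu(dy)$ multiplies $R_{n,m}$ by $\int r_{n,m}\,d\nu$.
\end{proof}

\section{Projections and the $G_2$ root system}\label{s:G2}

The $P_{n,m}$ form an orthonormal basis of the functions in $L^2(\mu)$ which are invariant under $Z\mapsto\bar Z$, that is, of the functions of $(Z+\bar Z,Z\bar Z)$. By \eqref{e:sym}, those with $n\equiv m\pmod3$ form a basis of the functions which are also invariant under $Z\mapsto jZ$, that is, of the functions of $(Z\bar Z,Z^3+\bar Z^3)$. These are the two families of type $G_2$ whose hypergroup property is obtained in \cite[Section~7]{BZ}.

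\begin{corollary}
Let $\lambda\ge5/2$ and $z\in\Om$. For each of these two bases, the numbers $P_{n,m}(z)/P_{n,m}(1)$ are the eigenvalues of a Markov operator which is diagonal in that basis. Both bases therefore have the hypergroup property at the image of the cusp $1$.
\end{corollary}

\begin{proof}
Write $z=\pi(y)$, so that $\bar z=\pi(y^{-1})$. Since $P_{n,m}$ is even and $Q_{n,m}$ is odd, \eqref{e:real} gives
\[
\tfrac12(K_y+K_{y^{-1}})P_{n,m}=\frac{P_{n,m}(z)}{P_{n,m}(1)}\,P_{n,m}.
\]
This Markov operator thus preserves the closed span of either basis, and its restriction is the required operator.
\end{proof}

\end{document}
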